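# Cluster Vertex Deletion by branching on one edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boral, Cygan, Kociumaka and Pilipczuk proved that Cluster Vertex Deletion can be solved in $O(1.9102^k(n+m))$ time and polynomial space. Their analysis is computer-assisted. We give a short, self-contained proof of a slightly stronger result: $O(1.864^k(n+m))$ time and linear space. The algorithm picks one edge and applies one of six branching rules, all derived from one elementary lemma. The whole analysis can be checked by hand.

## 1. Introduction

A *cluster graph* is a disjoint union of cliques, or equivalently a graph with no induced three-vertex path $P_3$. A *solution* for a graph $G$ is a vertex set $S$ such that $G-S$ is a cluster graph. In Cluster Vertex Deletion we are given a simple graph $G$ with $n$ vertices and $m$ edges and an integer $k\ge 0$. We must decide whether there is a solution of size at most $k$.

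**Theorem.** *Let $c=1.8637\ldots$ be the real root of $c^3=c^2+3$. Cluster Vertex Deletion can be solved deterministically in $O(c^k(n+m))$ time and $O(n+m)$ space.*

Since $c<1.9102$, this contains the main theorem of Boral et al. [1] at full strength.

### Previous results

We write $O^*$ to suppress polynomial factors. Branching on an induced $P_3$ takes $O^*(3^k)$ time [3]. Gramm et al. [5] obtained $O^*(2.26^k)$, and Hüffner et al. [6] obtained $O(2^kk^9+nm)$ by iterative compression. We know of three earlier unconditional results with base below 2.

- **Boral et al. [1]: $O(1.9102^k(n+m))$.** They fix a vertex $v$ and enumerate the undominated vertex covers of an auxiliary graph $H_v$ with a five-rule subroutine. An outer algorithm preprocesses components, distinguishes cases by the vertex cover number of $H_v$, and treats an exceptional family of graphs ("skeins"). A script enumerates and evaluates branching vectors that span several levels of the recursion.
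- **Tsur [9]: $O^*(1.811^k)$.** This refines the same scheme with further rules. The analysis uses a script, followed by a manual study of the four worst cases.
- **Tian, Xiao and Yang [8]: $O^*(1.7549^k)$.** This is the smallest base we know. We have not consulted the full text. As we recall it, the proof combines a separate algorithm for maximum degree four with automatically generated search trees.

Kundu et al. [7] obtain $O^*(2^{o(k)})$ time under the assumption that 3-SAT has a deterministic subexponential algorithm.

### What is new

Our contribution is a simpler algorithm and proof. We do not improve the bases in [8, 9].

We branch on an edge that lies in few induced $P_3$'s compared with the edges next to it. This choice makes the sets we branch on large enough that each step meets the time bound by itself. The proof therefore needs no auxiliary graph, vertex cover subroutine, reduction rule, analysis across levels, or computer calculation. It uses no result from the literature.

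Several ingredients have antecedents. The set $D(uv)$ below is the neighbourhood of $u$ in the graph $H_v$ of [1]. Lemma 1 is an elementary relative of the exchange arguments in [1] and the twin lemma in [9]. Favouring the end of larger degree echoes the choice of a maximum-degree vertex in [9]. Classifying edges by the number of induced $P_3$'s containing them is familiar from the edge-modification versions of the problem [2, 4].

## 2. An exchange lemma

Write $N[v]$ for the closed neighbourhood of $v$, and $u\sim v$ for adjacency. For an edge $uv$, put

$$D(uv)=N[u]\,\triangle\,N[v],\qquad d(uv)=|D(uv)|.$$

Thus $D(uv)$ consists of the vertices, other than $u$ and $v$, that are adjacent to exactly one of $u$ and $v$.

**Lemma 1.** *Let $S$ be a solution and let $uv$ be an edge with $v\notin S$.*

*(a) If $u\notin S$, then $D(uv)\subseteq S$.*

*(b) The set $(S\cup D(uv))\setminus\{u\}$ is a solution that does not contain $v$.*

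*Proof.* (a) Each vertex of $D(uv)$ forms an induced $P_3$ with $u$ and $v$.

(b) The graph $G-(S\cup D(uv)\cup\{u\})$ is a cluster graph containing $v$. Since $D(uv)$ has been removed, the neighbours of $u$ in this graph are exactly the vertices of the clique component of $v$. Putting $u$ back just enlarges that clique. ∎

Call a vertex set *good* if it is contained in some solution of minimum size, and *bad* otherwise.

**Corollary 2.** *Let $S$ be a minimum solution and let $e$ be an edge such that $D(e)$ is bad.*

*(A) The set $S$ contains at least one end of $e$.*

*(B) If $|D(e)\setminus S|\le1$, then $S$ contains both ends of $e$.*

*Proof.* Statement (A) follows from Lemma 1(a). If (B) fails, then by (A) we can write $e=uv$ with $u\in S$ and $v\notin S$. The solution $(S\cup D(e))\setminus\{u\}$ has size at most $|S|$ and contains $D(e)$. So $D(e)$ is good, a contradiction. ∎

## 3. Choosing the edge

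Call an edge $uv$ *light* if $d(uv)>0$ and no edge $e$ sharing an end with $uv$ satisfies

$$0<d(e)<\min\{d(uv),4\}.$$

Any edge with the smallest positive value of $d$ is light. We use the weaker, local condition only to get linear time.

**Lemma 3.** *In $O(n+m)$ time one can find a light edge or conclude that $G$ is a cluster graph.*

*Proof.* For any vertex $y$, marking $N[y]$ and scanning the adjacency lists of its neighbours gives all the values

$$d(yz)=|N[y]|+|N[z]|-2\,|N[y]\cap N[z]|\qquad(z\sim y)$$

in $O(n+m)$ total time.

Compute the components of $G$. By comparing degrees with component sizes, look for a vertex $y$ such that $N[y]$ is not its whole component. If there is none, $G$ is a cluster graph. Otherwise some vertex is at distance two from $y$, so some edge at $y$ has positive $d$. Start from such an edge.

While the current edge is not light, move to an edge $e$ witnessing this. Each test takes linear time by the first paragraph. After the first move $d$ is at most 3, and every move decreases $d$ while keeping it positive. Hence there are at most three moves. ∎

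## 4. The branching rules

Fix a light edge $uv$, and write $D=D(uv)$ and $d=|D|$. If $w\in D$ is adjacent to $v$, then $u\in D(vw)$, so $d(vw)>0$. The same holds with $u$ and $v$ exchanged. Lightness therefore gives

$$d(e)\ge\min\{d,4\}\quad\text{for every edge } e \text{ between }\{u,v\}\text{ and }D. \tag{1}$$

Name the ends so that $v$ is adjacent to at least half of $D$. List the vertices of $D$ as $a,b,\ldots$, with the neighbours of $v$ first. Then $a\sim v$ always, and $b\sim v$ whenever $d\ge3$.

When $d=2$, we use one more set:

- If $b\sim v$, let $F=D(va)\cup D(vb)$. By (1), $|F|\ge2$.
- If $b\sim u$, form $W$ from $\{u,v\}$ by adding $a$ if $d(va)=2$, and adding $b$ if $d(ub)=2$.

Exactly one row of the following table applies.

| Rule | Condition | Sets to branch on | Sizes at least |
|---|---|---|---|
| 1 | $d=1$ | $D,\ \{u,v\}$ | $1,2$ |
| 2 | $d=2,\ b\sim v,\ \lvert F\rvert\ge3$ | $\{v\},\ D,\ F$ | $1,2,3$ |
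| 3 | $d=2,\ b\sim v,\ \lvert F\rvert=2$ | $\{v\},\ F$ | $1,2$ |
| 4 | $d=2,\ b\sim u$ | $D,\ D(va),\ D(ub),\ W$ | $2,2,2,4$, or $2,2,3,3$ in some order |
| 5 | $d=3$ | $\{v\},\ D,\ D(va),\ D(vb)$ | $1,3,3,3$ |
| 6 | $d\ge4$ | $\{v\},\ \{u,a\},\ D,\ D(va)$ | $1,2,4,4$ |

The size bounds follow from (1). In Rule 4, if zero, one or two of $d(va),d(ub)$ exceed 2, then $|W|$ is 4, 3 or 2, respectively.

**Lemma 4.** *At least one set in the applicable row is good.*

*Proof.* Suppose that all sets in the row are bad, and let $S$ be a minimum solution. Whenever $\{v\}$ is in the row, we have $v\notin S$. In each case we reach a contradiction, using (A) and (B) from Corollary 2.

*Rule 1.* Applying (B) to $uv$ gives $\{u,v\}\subseteq S$, so $\{u,v\}$ is good.

*Rule 2.* Since $v\notin S$, applying (B) to $uv$ shows that $a,b\notin S$. Lemma 1(a), applied to $va$ and $vb$, gives $F\subseteq S$. So $F$ is good.

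*Rule 3.* By (1), $D(va)=D(vb)=F$. In particular, $a,b\notin F$. Since $v\notin S$, applying (A) to $va$ and $vb$ gives $a,b\in S$. Applying Lemma 1(b) first to $av$ and then to $bv$ shows that $(S\cup F)\setminus\{a,b\}$ is a solution. It has size at most $|S|$ and contains $F$. So $F$ is good.

*Rule 4.* If $v\notin S$, then (A) for $va$ gives $a\in S$, and then (B) for $uv$ gives $v\in S$. Hence $v\in S$, and symmetrically $u\in S$. If $d(va)=2$, then (B) applies to $va$ because $u\in D(va)\cap S$, and it gives $a\in S$. Symmetrically, if $d(ub)=2$, then $b\in S$. Thus $W\subseteq S$, so $W$ is good.

*Rule 5.* Since $v\notin S$, applying (A) to $va$ and $vb$ gives $a,b\in S$. Now $|D\setminus S|\le1$, so (B) for $uv$ gives $v\in S$, a contradiction.

*Rule 6.* Since $v\notin S$, applying (A) to $uv$ and $va$ gives $\{u,a\}\subseteq S$. So $\{u,a\}$ is good. ∎

## 5. Proof of the theorem

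On input $(G,k)$, the algorithm does the following.

1. If $k<0$, answer *no*. Otherwise, if $G$ is a cluster graph, answer *yes*.
2. Find a light edge and compute the sets in the applicable row. Shrink each set arbitrarily to exactly the size listed for it.
3. Recurse on $(G-X,\,k-|X|)$ for each resulting set $X$. Answer *yes* if and only if some recursive call does.

**Correctness.** A solution for $G-X$ of size at most $k-|X|$, together with $X$, is a solution for $G$ of size at most $k$.

Conversely, suppose that $G$ has a solution of size at most $k$. Subsets of good sets are good, so by Lemma 4 one of the sets $X$ lies in a minimum solution $S$. Then $S\setminus X$ is a solution for $G-X$ of size at most $k-|X|$. Correctness follows by induction on $k$.

**Time.** Put $x=1/c$, so that $x+3x^3=1$. Since $0.537+3\cdot0.537^3>1$, we have

$$x<0.537,\qquad x^2<0.289,\qquad x^3<0.155,\qquad x^4<0.084.$$

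It follows that the sizes $s_1,\ldots,s_r$ in every row satisfy $\sum_i x^{s_i}\le1$:

$$
\begin{aligned}
\text{Rules 1–3:}\quad & x+x^2<x+x^2+x^3<0.981,\\
\text{Rule 4:}\quad & 3x^2+x^4<0.951\quad\text{and}\quad 2x^2+2x^3<0.888,\\
\text{Rule 5:}\quad & x+3x^3=1,\\
\text{Rule 6:}\quad & x+x^2+2x^4<0.994.
\end{aligned}
$$

Every call has parameter at least $-4$. We claim that the recursion tree of a call with parameter $k$ has at most $c^{k+4}$ leaves. This is clear if the call does not branch. If it does, then by induction the number of leaves is at most

$$\sum_i c^{k-s_i+4}=c^{k+4}\sum_i x^{s_i}\le c^{k+4}.$$

Every internal node has at least two children, so there are fewer than $2c^{k+4}$ calls. Each call uses Lemma 3 once and computes at most three sets $D(e)$, which takes $O(n+m)$ time. The total time is $O(c^k(n+m))$.

**Space.** Keep one copy of $G$, marking vertices as deleted before a recursive call and unmarking them afterwards. All calls share $O(n+m)$ words of working memory. The recursion has depth at most $n$, and each level stores its parameter and at most four sets of at most four vertices. The total space is $O(n+m)$. ∎

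## References

[1] A. Boral, M. Cygan, T. Kociumaka, M. Pilipczuk. A fast branching algorithm for Cluster Vertex Deletion. *Theory of Computing Systems* 58 (2016), 357–376. arXiv:1306.3877.

[2] S. Böcker, P. Damaschke. Even faster parameterized cluster deletion and cluster editing. *Information Processing Letters* 111 (2011), 717–721.

[3] L. Cai. Fixed-parameter tractability of graph modification problems for hereditary properties. *Information Processing Letters* 58 (1996), 171–176.

[4] P. Damaschke. Bounded-degree techniques accelerate some parameterized graph algorithms. *Proceedings of IWPEC 2009*, LNCS 5917.

[5] J. Gramm, J. Guo, F. Hüffner, R. Niedermeier. Automated generation of search tree algorithms for hard graph modification problems. *Algorithmica* 39 (2004), 321–347.

[6] F. Hüffner, C. Komusiewicz, H. Moser, R. Niedermeier. Fixed-parameter algorithms for cluster vertex deletion. *Theory of Computing Systems* 47 (2010), 196–217.

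[7] M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668 (2026).

[8] K. Tian, M. Xiao, B. Yang. Parameterized algorithms for Cluster Vertex Deletion on degree-4 graphs and general graphs. *Proceedings of COCOON 2023*. Journal version: Improved parameterized algorithms for Cluster Vertex Deletion (2025).

[9] D. Tsur. Faster parameterized algorithm for Cluster Vertex Deletion. *Theory of Computing Systems* 65 (2021), 323–343. arXiv:1901.07609.
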